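\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Stable Holonomies and the Convergence of Benettin's Algorithm on the Lorenz Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
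\maketitle

\begin{abstract}
In 1980 Benettin, Galgani, Giorgilli and Strelcyn proposed the algorithm by which Lyapunov exponents are usually computed. Its error analysis, due to Dieci and Van Vleck and to Noethen, treats linear equations with uniformly separated growth rates. The Lorenz equations are nonlinear and have no such separation.

We prove that the algorithm nevertheless computes all three Lyapunov exponents of the Lorenz attractor. This holds for every consistent Runge--Kutta method, almost every initial condition, and all small stepsizes with $h_n\to0$ and $\sum h_n=\infty$. For a constant stepsize $h$, the asymptotic error tends to zero with $h$. No noise is added, and the initial conditions that give a wrong answer at time $t$ fill an exponentially small volume.

The result follows from a criterion for partially hyperbolic attractors in any dimension. An entropy argument shows that a persistent error in a center-unstable exponent forces a degeneracy of the stable holonomy of the exact flow. On the Lorenz attractor, the equilibrium at the origin excludes this degeneracy.
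\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Benettin's algorithm} \cite{BGGS} integrates a differential equation together with a frame of tangent vectors, reorthonormalizes the frame, and averages the logarithms of the rescaling factors. We write $\mu_1(n),\dots,\mu_d(n)$ for its output after $n$ steps of sizes $h_1,\dots,h_n$, and $\Lambda_1\geq\dots\geq\Lambda_d$ for the true Lyapunov exponents. Since exponents can depend discontinuously on the system \cite{BV}, it is not clear that small integration errors lead to small errors in the output.

Dieci and Van Vleck \cite{DV1,DV2} bounded the error for regular linear systems with stable exponents. Noethen obtained convergence by decreasing the stepsizes during the run. He also weakened stability to strong fast invertibility, a notion due to Quas, Thieullen and Zarrabi.

\begin{theorem*}[{\cite[Sec.~4.2]{N}}]
Let a regular linear system with bounded coefficients be integrated by a method of order $p$ with $\sum h_n=\infty$. For almost every tuple of initial vectors:
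\begin{enumerate}
\item if the coefficients are globally Lipschitz, the exponents are stable and $h_n\to0$, then $\mu_i(n)\to\Lambda_i$ for all $i$;
\item if the system is $L$-dimensionally strongly fast invertible and $\sum h_n^{p+1}<\infty$, then $\limsup_n(\mu_1(n)+\dots+\mu_L(n))=\Lambda_1+\dots+\Lambda_L$.
\end{enumerate}
\end{theorem*}

Two obstacles separate this theorem from the chaotic systems for which the algorithm is used. First, the computed trajectory leaves the true one, so the linearized equation is perturbed by terms of order one. Noethen notes that this case is beyond the linear theory. Second, the separation hypotheses fail in the most familiar example, the Lorenz system
\begin{equation}\label{eq:lorenz}
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z .
\end{equation}
Along almost every orbit of its attractor, the variational equation is not $1$-dimensionally strongly fast invertible, and its exponents are not stable (Remark~\ref{rem:sfi}).

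Our main result overcomes both obstacles. It needs only the weaker of the two stepsize conditions above.

\begin{theorem*}
Apply a Runge--Kutta method of order $p\geq1$ to \eqref{eq:lorenz} and its variational equation. Let $K$ be a compact subset of the basin of the Lorenz attractor, and let $\Lambda_1>\Lambda_2=0>\Lambda_3$ be the exponents of its physical measure. Assume $\sum h_n=\infty$.
\begin{enumerate}
\item For every $\eta>0$ there is $h_*>0$ such that, if all $h_n\leq h_*$, then
\[\limsup_{n\to\infty}|\mu_i(n)-\Lambda_i|\leq\eta,\qquad i=1,2,3.\]
\item There is $h_0>0$ such that, if all $h_n\leq h_0$ and $h_n\to0$, then
\[\lim_{n\to\infty}\mu_i(n)=\Lambda_i,\qquad i=1,2,3.\]
\end{enumerate}
Both statements hold for Lebesgue-almost every initial point in $K$ and almost every tuple of initial vectors.
\end{theorem*}

Part (i) includes constant stepsizes. Both parts come from an exponential large deviation estimate that is uniform in the stepsizes (Theorem~\ref{thm:ld}).

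The difficulty lies in $\Lambda_1$. After a close passage by the origin, the expanding direction is almost parallel to the flow direction. An arbitrarily small error can then push a tangent vector from the first into the second, where it stops growing. We show that such a loss cannot persist. The reason is general.

\begin{theorem*}
Let an attractor in $\R^d$ have a dominated and bunched splitting $E^s\oplus E^{cu}$ and a unique physical measure, in the precise sense of assumptions \textup{(A1)--(A3)} below. Let $L<\dim E^{cu}$ and $\Lambda_L>\Lambda_{L+1}$. Then at least one of the following holds:
\begin{enumerate}
\item for every consistent one-step method, $\mu_1(n)+\dots+\mu_L(n)$ approximates $\Lambda_1+\dots+\Lambda_L$ in both senses of the previous theorem;
\item the attractor is \emph{$L$-degenerate}: along almost every strong stable leaf, the fast Oseledets spaces of dimension $L$ all meet one holonomy-invariant subspace of codimension $L$ in $E^{cu}$.
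\end{enumerate}
\end{theorem*}

The second alternative concerns the exact flow alone. For $\dim E^{cu}=2$ it is the infinitesimal form of joint integrability of the strong stable and unstable directions.

To prove the theorem, we propagate covectors \emph{backward} from the end of the computation. They are then essentially determined by the future of the numerical orbit. If the initial points with a wrong output have more than exponentially small volume, their itineraries carry the full entropy of the physical measure. In the limit, the covectors therefore hold no further information about the past. A covector with deficient growth, however, must vanish on a fast Oseledets space, and that space is determined by the past. The two facts are compatible only in the degenerate case.

Several ingredients have precedents. The passage from volume to entropy goes back to Young \cite{Y}, Catsigeras, Cerminara and Enrich \cite{CCE}, and Crovisier, Yang and Zhang \cite{CYZ}. Gan, Yang, Yang and Zheng \cite{GYYZ} used it to prove statistical stability of the time-one map of the Lorenz attractor. Our Lemma~\ref{lem:gibbs} is a non-autonomous version of these results. By itself it controls only sums of exponents at dominated indices, and $\Lambda_1$ is not such a sum.

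That maximal conditional entropy forces holonomy invariance is the idea behind the invariance principle of Ledrappier \cite{L} and Avila and Viana \cite{AV}, in the form given by Tahzibi and Yang \cite{TY}. Holonomies yield continuity of exponents for cocycles over a fixed hyperbolic base \cite{BBB}. Here the base dynamics changes as well, is non-autonomous, and has no invariant measure to start from. Ledrappier and Young \cite{LY91} proved stability of exponents without domination, but under sufficiently regular noise. That the Lorenz singularity obstructs joint integrability is an idea from \cite{LMP,AMV}. We know of no earlier convergence proof for the largest exponent of a discretized Lorenz system.

Our results assume exact arithmetic and stepsizes that do not depend on the state. They give no rate in $h$, and they leave open whether the algorithm can fail on a degenerate attractor. We verify non-degeneracy only for Lorenz attractors.

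\section{Subspaces, volumes and entropy}

Norms are Euclidean, and covectors are row vectors. For $L$-dimensional spaces $V,V'$ of covectors we use the metric
\[\dist(V,V')=\max\{\dist(\xi,V'):\xi\in V,\ |\xi|=1\}.\]
For $M\in GL(d,\R)$, let $\vol(V,M)$ be the factor by which $\xi\mapsto\xi M$ multiplies $L$-volume on $V$. Then $\vol(V,MM')=\vol(V,M)\vol(VM,M')$ and $\vol(V,M)\leq\|\wedge^LM\|$.

\begin{lemma}\label{lem:gap}
Let $M,M'\in GL(d,\R)$. If $|\xi M|\geq\kappa^{-1}\|M\|\,|\xi|$ for all $\xi\in V$, then
\[\dist(VM,V'M')\leq\kappa\dist(V,V')+\kappa\|M-M'\|/\|M\|.\]
\end{lemma}

\begin{proof}
Let $\xi\in V$ be a unit covector and $\xi'$ its orthogonal projection to $V'$. Then $|\xi M-\xi'M'|\leq\|M\|\dist(V,V')+\|M-M'\|$. Divide by $|\xi M|$.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $M_1,M_2,\ldots\in GL(d,\R)$. For almost every $(v_1,\dots,v_d)$ and all $L$,
\[\log\|M_mv_1\wedge\dots\wedge M_mv_L\|=\log\|\wedge^LM_m\|+o(m).\]
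\end{lemma}

\begin{proof}
The upper bound is clear. If $u_1,\dots,u_L$ are the leading right singular vectors of $M_m$, the volume on the left is at least $\|\wedge^LM_m\|\,|\det(\langle u_i,v_j\rangle)_{i,j\leq L}|$. For independent standard Gaussian $v_j$, the law of this determinant does not depend on $m$, and the logarithm of its modulus is integrable. Apply the Borel--Cantelli lemma.
\end{proof}

We write $H(\,\cdot\mid\cdot\,)$ for conditional Shannon entropy and $\ent_\nu(f)$ for metric entropy; see \cite{W}. Besides the chain rule and monotonicity, we use three standard facts. Here $b$ is a random variable with finitely many values.
\begin{enumerate}[label=(E\arabic*)]
\item If finite partitions $\cQ_i$ increase to the Borel $\sigma$-algebra, then $H(b\mid\cQ_i(Y))\to H(b\mid Y)$.
\item If $\Theta$ is a function of $Y$ and $H(b\mid Y)\geq H(b\mid\Theta)$, then $b$ has the same conditional law given $Y$ as given $\Theta$.
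\item Let $f$ be invertible and preserve $\nu$, and let $a_j$ be the element of a finite partition $\cP$ that contains $f^jx$. Then $H(a_0\mid a_1,\dots,a_m)\to\ent_\nu(f,\cP)$, and
\[H(a_{-m},\dots,a_{-1}\mid a_0,a_1,\dots)=m\ent_\nu(f,\cP)\leq m\ent_\nu(f).\]
\end{enumerate}

\begin{lemma}\label{lem:grid}
For every probability $\nu$ on $\R^d$ and $r>0$ there is a partition $\cP$ into congruent cubes of diameter at most $r$ with $\sum_{t\geq1}\nu\{\dist(\cdot,\partial\cP)\leq t^{-2}\}<\infty$. In particular, $\nu(\partial\cP)=0$.
\end{lemma}

\begin{proof}
Averaged over all translates of a fixed grid, the $t$-th term is $O(t^{-2})$.
\end{proof}

\section{Asymptotic properties of nonlinear systems}

Let $G$ be a smooth vector field on $\R^d$ with flow $\varphi^t$. Let $A$ be a compact, invariant and asymptotically stable set, which we call the attractor. Only bounded sets will matter, so we may assume that the flow is complete.

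\subsection{Assumptions and Lyapunov exponents}

A continuous invariant splitting $E\oplus E'$ over $A$ is \emph{dominated} if $\|D\varphi^t|_E\|\,\|(D\varphi^t|_{E'})^{-1}\|\to0$ uniformly as $t\to\infty$. We call $L$ a \emph{dominated index} if $L=d$ or if there is such a splitting with $\dim E'=L$. We use the following assumptions.

\begin{enumerate}[label=(A\arabic*)]
\item There is a dominated splitting $E^s\oplus E^{cu}$ over $A$, with $c:=\dim E^{cu}<d$, such that $s_t:=\|D\varphi^t|_{E^s}\|\to0$ uniformly.
\item Put $J_t=\log|\det D\varphi^t|_{E^{cu}}|$. Every flow-invariant probability $\nu$ on $A$ satisfies $\ent_\nu(\varphi^1)\leq\int J_1\,d\nu$, and equality holds for exactly one measure $\rho$.
\item (Bunching.) If $m_t^+$ and $m_t^-$ are the largest and smallest singular values of $D\varphi^t|_{E^{cu}}$, then $s_tm_t^+/m_t^-\to0$ uniformly.
\end{enumerate}

By ergodic decomposition, $\rho$ is ergodic. Let $\Lambda_1\geq\dots\geq\Lambda_d$ be its Lyapunov exponents, and put $S_L=\Lambda_1+\dots+\Lambda_L$. If $\Lambda_L>\Lambda_{L+1}$, let $U_L(x)$ be the sum of the Oseledets spaces of $\Lambda_1,\dots,\Lambda_L$. For $L\leq c$ it lies in $E^{cu}(x)$.

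A vector over $A$ that stays bounded in backward time lies in $E^{cu}$. In particular, $G(x)\in E^{cu}(x)$ on $A$.

\subsection{Stable holonomy}\label{sec:hol}

Assume (A1) and (A3), with $c\geq2$. Then $E^s$ extends to an invariant $C^1$ distribution near $A$, tangent to the foliation by strong stable leaves $W^{ss}$ \cite[Sec.~4]{AM}, \cite{HPS}. We fix a finite atlas of \emph{charts} covering $A$. A chart is a $C^1$ submersion $\pi$ to $\R^c$ whose fibers, the \emph{plaques}, are small discs in the leaves.

For $x,x'\in A$ in one plaque, the \emph{stable holonomy} is
\[\cH_{x,x'}=(D\pi(x')|_{E^{cu}})^{-1}D\pi(x)|_{E^{cu}}:E^{cu}(x)\to E^{cu}(x').\]
It does not depend on the chart and commutes with $D\varphi^t$. This extends it to all pairs of points of $A$ on a common leaf. Since the flow preserves the foliation,
\begin{equation}\label{eq:G}
D\pi(x)G(x)=D\pi(x')G(x')\quad\text{if }\pi(x)=\pi(x').
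\end{equation}

Let $\Ann E^s(x)$ be the space of covectors that vanish on $E^s(x)$. A subspace $V\subset\Ann E^s(x)$ has the form $\bar VD\pi(x)$, and we put $\cH_{x,x'}V=\bar VD\pi(x')$. Because the distribution is $C^1$, this transport solves a linear differential equation along the leaf with bounded coefficients. Hence, for points in one plaque,
\begin{equation}\label{eq:hollip}
\dist(V,\cH_{x,x'}V)\leq C_0|x-x'|.
\end{equation}

\begin{definition}\label{def:deg}
Let $L<c$ and $\Lambda_L>\Lambda_{L+1}$. The attractor is \emph{$L$-degenerate} if there is a Borel set $\Omega$ with $\rho(\Omega)=1$ and the following property. For each $x\in\Omega$ there is a subspace $N\subset E^{cu}(x)$ of dimension $c-L$ such that
\[\cH_{x,x'}N\cap U_L(x')\neq\{0\}\quad\text{for all }x'\in\Omega\cap W^{ss}(x).\]
\end{definition}

For $c=2$ and $L=1$, the choice $x'=x$ forces $N=U_1(x)$. Degeneracy then says that $\cH_{x,x'}U_1(x)=U_1(x')$ whenever $x,x'\in\Omega$ lie on a common leaf.

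\subsection{The Lorenz attractor}

By a \emph{Lorenz attractor} we mean a member of the open class of strongly dissipative geometric Lorenz attractors defined in \cite[Sec.~2]{AMV}. By Tucker's theorem this class contains the attractor of \eqref{eq:lorenz}; see \cite{T}, \cite{MPP} and \cite[Remark~2.3]{AMV}. We use the following known facts.

\begin{theorem}[{\cite[Sec.~2]{AMV}, \cite{LMP}, \cite[Thm.~B and Cor.~2]{APPV}}]\label{thm:facts}
A Lorenz attractor has these properties.
\begin{enumerate}
\item \textup{(A1)} and \textup{(A3)} hold with $c=2$, and area in $E^{cu}$ is expanded at a uniform exponential rate. The only equilibrium $\sigma\in A$ is hyperbolic, with $\dim W^u(\sigma)=1$.
\item There is exactly one physical measure $\rho$ on $A$, and $\ent_\rho(\varphi^1)=\int J_1\,d\rho$.
\item There is a cross-section $\Sigma$, a union of strong stable discs indexed by $[-1,1]$, whose interior is crossed by $\rho$-almost every orbit. The disc with index $0$ lies in $W^s(\sigma)$. The return map induces a uniformly expanding map $g$ on the indices, which is $C^1$ away from $0$. A branch of $W^u(\sigma)$ meets the disc with index $g(0^-)=1$, and $g(1)\in(0,1)$. Every open interval has an iterate that contains $(0,1)$.
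\end{enumerate}
\end{theorem}

Assumption (A2) follows. An ergodic measure $\nu\neq\delta_\sigma$ has the exponents $0$ and $\int J_1\,d\nu>0$ in $E^{cu}$, so Ruelle's inequality \cite{R} gives $\ent_\nu(\varphi^1)\leq\int J_1\,d\nu$. If equality holds, $\nu$ has absolutely continuous conditional measures on unstable manifolds \cite{LY85}. It is then physical, so $\nu=\rho$. For $\delta_\sigma$ the inequality is strict. In particular, $\Lambda_1>\Lambda_2=0>\Lambda_3$.

\begin{proposition}\label{prop:nondeg}
A Lorenz attractor is not $1$-degenerate.
\end{proposition}

We obtain the proposition from a description of typical unstable surfaces.

\begin{lemma}\label{lem:surface}
Let $\rho(\Omega)=1$. There is a curve $\gamma$ such that $W=\bigcup_t\varphi^t(\gamma)$ is an immersed $C^1$ surface in $A$ tangent to $E^{cu}$. The line field $\ell$ tangent to the curves $\varphi^t(\gamma)$ is transverse to $G$, and:
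\begin{enumerate}
\item almost every point $y\in W$, with respect to area, lies in $\Omega$ and has $\ell(y)=U_1(y)$;
\item there are $q\in W^u(\sigma)\setminus\{\sigma\}$ and $y'\in W$ in one plaque;
\item there are $y_m\in W$ with $y_m\to q$ and $\ell(y_m)\to\R G(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the Pesin strong unstable curve of a $\rho$-typical point. It lies in $A$, because $A$ is asymptotically stable. Its tangent vectors decay in backward time, so they lie in $E^{cu}$. They are not parallel to $G$, since $|G|$ does not tend to zero along the recurrent backward orbit of the typical point. The conditional measures of $\rho$ on unstable curves are equivalent to arc length \cite[Cor.~6.1.4]{LY85}. Flow invariance of $\rho$ and Fubini's theorem now give (i).

Let $I$ be the set of indices of the discs of $\Sigma$ that $W$ meets. It contains an interval, since $W$ is transverse to $E^s$, and $g(I\setminus\{0\})\subset I$. We have $0\in I$: otherwise all iterates of $g$ would be continuous on that interval, and its images would become arbitrarily long. Moreover $I\supset(0,1)\ni g(1)$. So $W$ and $W^u(\sigma)$ both meet the disc with index $g(1)$. Flowing the two points forward gives (ii).

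Since $0\in I$, some curve $\varphi^t(\gamma)$ meets $W^s(\sigma)$ at a point $z$. The intersection is transverse, because $T_zW^s(\sigma)=E^s(z)\oplus\R G(z)$. By the inclination lemma, forward images of this curve contain arcs that converge in $C^1$ to any given compact arc of $W^u(\sigma)$. As $T_qW^u(\sigma)=\R G(q)$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
Suppose that $\Omega$ is as in Definition~\ref{def:deg}, and apply Lemma~\ref{lem:surface}. Let $\pi$ be a chart with $\pi(q)=\pi(y')$. For points of $W$ in its domain, let $\theta$ be the angle between the lines $D\pi\,\ell$ and $\R D\pi\,G$ in $\R^2$.

Choose a patch $W'$ of $W$ around $y'$ on which $\theta\geq\theta_0>0$ and which $\pi$ maps diffeomorphically onto a neighborhood of $\pi(q)$. By (iii), $\pi(y_m)\in\pi(W')$ and $\theta(y_m)<\theta_0$ for large $m$. Hence there is a patch $W''$ around $y_m$ on which $\theta<\theta_0$ and which $\pi$ maps diffeomorphically into $\pi(W')$.

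By (i), we find $x\in W''\cap\Omega$ and $x'\in W'\cap\Omega$ with $\pi(x)=\pi(x')$ and $\ell=U_1$ at both points. Degeneracy gives $D\pi(x)\ell(x)=D\pi(x')\ell(x')$. Together with \eqref{eq:G} this yields $\theta(x)=\theta(x')$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sfi}
On a Lorenz attractor, $1$ is not a dominated index. Along $\rho$-almost every orbit, the variational equation is not $1$-dimensionally strongly fast invertible, and its exponents are not stable.
\end{remark}

\begin{proof}
If the angle between $U_1$ and $G$ were at least $\varepsilon>0$ on a set $\Omega$ of full measure, parts (i) and (iii) of Lemma~\ref{lem:surface} would contradict each other. By ergodicity, this angle has infimum zero along almost every orbit. Domination would bound it from below. So would $1$-dimensional strong fast invertibility, which in turn follows from stability \cite[Sec.~3.5.2]{N}.
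\end{proof}

\subsection{Perturbation theory}

Throughout this subsection we assume (A1) and (A2). Fix a compact subset $K$ of the basin of $A$. Let $R$ be a closed ball whose interior contains $A$ and the closure of the forward orbit of $K$. The numerical method will be represented by sequences of maps close to $f=\varphi^T$.

\begin{definition}
An \emph{approximation} of $f$ consists of integers $n_k\to\infty$, of $C^2$ maps $F_{k,1},\dots,F_{k,n_k}:R\to\R^d$, and of Borel sets $B_k\subset K$, such that
\[\max_j\|F_{k,j}-f\|_{C^2(R)}\to0\qquad\text{and}\qquad n_k^{-1}\log\Leb(B_k)\to0.\]
We write $F_k^t=F_{k,t}\circ\dots\circ F_{k,1}$.
\end{definition}

Let $A_r$ be the closed $r$-neighborhood of $A$. By asymptotic stability, for every $r>0$ there is a time $m$ such that, for large $k$, all orbits from $K$ stay in the interior of $R$ and lie in $A_r$ from time $m$ on.

\begin{theorem}\label{thm:pert}
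Let $1\leq L\leq d$. There is $T>0$ such that every approximation of $f=\varphi^T$ has a subsequence, with probabilities $P_k$ on $B_k$, for which
\[I_k:=\frac1{n_kT}\int\log\|\wedge^LDF_k^{n_k}\|\,dP_k\]
satisfies $\limsup I_k\leq S_L$. Moreover, $I_k\to S_L$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $L$ is a dominated index;
\item \textup{(A3)} holds, $L<c$, $\Lambda_L>\Lambda_{L+1}$, and $A$ is not $L$-degenerate.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. We choose $T$ large and such that $\rho$ is ergodic for $f$. The latter excludes only countably many values \cite{PS}. After that we choose $r>0$ small.

\subsubsection{Cone estimates}

Extend $E^s\oplus E^{cu}$ continuously to a neighborhood of $A$, write $v=v^s+v^{cu}$, and put
\[C^s=\{|v^{cu}|\leq|v^s|\},\qquad C^{cu}=\{|v^s|\leq\tfrac12|v^{cu}|\},\qquad C^*=\{\xi:\|\xi|_{E^s}\|\leq\|\xi|_{E^{cu}}\|\}.\]

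\begin{lemma}\label{lem:cones}
For large $T$ there are $r,C_1>0$ and continuous functions $\alpha,\kappa:A_r\to(0,\infty)$ with $\alpha\leq\frac12$, and with $\kappa\alpha\leq\frac12$ under \textup{(A3)}, such that the following holds. Let $\|F-f\|_{C^2(R)}\leq r$, let $x,x',F(x),F(x')\in A_r$, and let $|x-x'|\leq r$.
\begin{enumerate}
\item $DF(x)C^{cu}(x)\subset C^{cu}(F(x))$.
\item If $F(x')-F(x)\in C^s(F(x))$, then $x'-x\in C^s(x)$ and $|F(x')-F(x)|\leq\alpha(x)|x'-x|$.
\item If $V\subset C^*(F(x))$, then $VDF(x)\subset C^*(x)$. For every $V'$ of the same dimension,
\[\dist(VDF(x),V'DF(x'))\leq\kappa(x)\dist(V,V')+C_1|x-x'|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ bound the norms of the two projections of the splitting. It does not depend on $T$. Let $x\in A$ and $M=Df(x)$. For large $T$, domination shows that $M$ maps $C^{cu}$ strictly into itself, and that the pullbacks of $C^s$ and $C^*$ lie strictly inside these cones.

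If $Mv\in C^s$, then $|Mv|\leq2|Mv^s|\leq2\Gamma s_T|v|$. If $\xi\in C^*$, then $|\xi M|\geq m_T^-\|\xi|_{E^{cu}}\|\geq m_T^-|\xi|/(2\Gamma)$. Also $\|M\|\leq2\Gamma m_T^+$. Put
\[\alpha=3\Gamma s_T,\qquad\kappa=5\Gamma^2m_T^+/m_T^-\]
on $A$, and extend both functions continuously. For large $T$ we have $\alpha<\frac12$, and $\kappa\alpha<\frac12$ under (A3).

All these inclusions and inequalities are strict. By compactness they persist for points near $x$ and $f(x)$ and for matrices near $M$. This gives (i). For (ii), write $F(x')-F(x)=\bar M(x'-x)$, where $\bar M$ is the mean of $DF$ over the segment from $x$ to $x'$. For (iii), apply Lemma~\ref{lem:gap} and the bound on $D^2F$.
\end{proof}

We decrease $r$ so that the following holds for $z\in A$ and $|x-z|\leq2r$:
\[E^s(z)\subset C^s(x),\qquad E^{cu}(z)\subset C^{cu}(x),\qquad \Ann E^s(z)\subset C^*(x),\]
and the projection $\Pi_z$ onto $E^{cu}(z)$ along $E^s(z)$ satisfies $|\Pi_zv|\geq|v|/2$ on $C^{cu}(x)$.

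We may also assume that all orbits from $B_k$ lie in $A_r$ from time $0$ on. To see this, discard the first $m$ maps and replace $B_k$ by its image. For large $k$ their composition is injective on $K$ and $C^1$-close to $f^m$, so volumes and norms change by bounded factors.

From now on we often omit $k$ and write $n=n_k$, $F_j=F_{k,j}$ and $x_t=F_k^t(x)$.

\subsubsection{From volume to entropy}

\begin{lemma}\label{lem:gibbs}
After passing to a subsequence, there are $z_1\in A$, finite sets $Z_k\subset B_k$ and probabilities $P_k$ on $Z_k$ such that:
\begin{enumerate}
\item $|x_n-z_1|\leq2r$ and $x_n'-x_n\in E^s(z_1)$ for all $x,x'\in Z_k$;
\item $\max_{0\leq t\leq n}|x_t-x_t'|>r$ for distinct $x,x'\in Z_k$;
\item if $x$ has law $P_k$ and $\mathbf t$ is independent and uniform on $\{0,\dots,n-1\}$, then the law of $x_{\mathbf t}$ converges to $\rho$;
\item $\liminf H(P_k)/n_k\geq\ent_\rho(f)$.
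\end{enumerate}
\end{lemma}

\begin{proof}
Cover $A_r$ by finitely many balls of radius $2r$ centered in $A$. Decreasing the measure of $B_k$ by a constant factor, we may assume that $B_k$ lies in one ball with center $z_0$ and that $F^n(B_k)$ lies in one ball with center $z_1$. By Fubini's theorem, some affine plane $D$ parallel to $E^{cu}(z_0)$ satisfies $\Leb_D(B_k\cap D)\geq C^{-1}\Leb(B_k)$.

Put $j(x)=|\det DF^n(x)|_{E^{cu}(z_0)}|$. By Lemma~\ref{lem:cones}(i), the planes $E_t=DF^t(x)E^{cu}(z_0)$ lie in $C^{cu}$. Hence the Jacobian of $\Pi_{z_1}\circ F^n|_D$ is comparable to $j$ on $B_k\cap D$. This map takes $B_k\cap D$ into a fixed bounded set. By the area formula, one of its fibers $Z_k$ in $B_k\cap D$ satisfies
\[w_k:=\sum_{x\in Z_k}j(x)^{-1}\geq C^{-1}\Leb(B_k).\]
Property (i) holds by construction.

If $x,x'\in Z_k$ stay within distance $r$ up to time $n$, then Lemma~\ref{lem:cones}(ii), applied backward from time $n$, gives $x'-x\in C^s(x)$. But $x'-x\in E^{cu}(z_0)\subset C^{cu}(x)$, so $x=x'$. This proves (ii) and shows that $Z_k$ is finite.

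Put $P_k(x)=j(x)^{-1}/w_k$. Then
\begin{equation}\label{eq:HP}
H(P_k)=\int\log j\,dP_k+\log w_k\geq\int\log j\,dP_k-o(n).
\end{equation}
Pass to a subsequence along which the law of $(x_{\mathbf t},E_{\mathbf t})$ converges. The limit is invariant under the map induced by $f$, and it projects to an $f$-invariant probability $\nu$ on $A$. Its support is an invariant set of $c$-planes inside the cone $C^{cu}$. By domination, it lies on the graph of $E^{cu}$. Therefore
\begin{equation}\label{eq:jac}
\frac1n\int\log j\,dP_k\to\int J_T\,d\nu .
\end{equation}

Take $\cP$ from Lemma~\ref{lem:grid} for $\nu$, and let $a_t$ be the cube containing $x_t$. Only finitely many cubes occur. By (ii), the itinerary $(a_0,\dots,a_n)$ determines $x$. For fixed $m$, the chain rule gives
\[H(P_k)\leq\sum_{t=0}^{n-m}H(a_t\mid a_{t+1},\dots,a_{t+m})+O(m).\]
Conditional entropy is concave in the joint law. The average over $t$ of the laws of $(a_t,\dots,a_{t+m})$ converges to the law of the corresponding $f$-itinerary under $\nu$, since $\nu(\partial\cP)=0$. Letting $k\to\infty$ and then $m\to\infty$, we obtain $\ent_\nu(f)\geq\int J_T\,d\nu$ from \eqref{eq:HP}, \eqref{eq:jac} and (E3).

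The measure $\bar\nu=T^{-1}\int_0^T\varphi^s_*\nu\,ds$ is flow-invariant. It has the same $f$-entropy as $\nu$, since entropy is affine and each $\varphi^s$ commutes with $f$. It gives $J_T$ the same integral, since $J_T\circ\varphi^s-J_T=J_s\circ f-J_s$. By (A2), $\bar\nu=\rho$. As $\rho$ is ergodic for $f$, we get $\varphi_*^s\nu=\rho$ for almost every $s$, and hence $\nu=\rho$. This is (iii). Finally, (iv) follows from \eqref{eq:HP}, \eqref{eq:jac} and $\int J_T\,d\rho=\ent_\rho(f)$.
\end{proof}

\subsubsection{From entropy to holonomy invariance}

Now assume (A3), and let $L<c$. Put
\begin{gather*}
\hat A=\{(x,V):x\in A,\ V\subset\Ann E^s(x),\ \dim V=L\},\\
\hat f(x,V)=(f(x),VDf(x)^{-1}),\qquad\psi(x,V)=-\log\vol(V,Df(x)^{-1}).
\end{gather*}

We keep the partition $\cP$ from the last proof. For small $r$, each cube that meets $A$ lies well inside the domain of a chart, which we assign to it. For $x\in A$ define
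\[\Theta(x)=\big((\cP(f^jx))_{j\geq0},\ \pi(x)\big),\]
where $\pi$ is the chart of the cube containing $x$. Thus $\Theta$ records the future itinerary and the plaque. Let $\rho_\theta$ be the conditional measures of $\rho$ given $\Theta=\theta$.

We need two geometric facts about $x,x'\in A$. They hold for $T$ large and then $r$ small.

\begin{enumerate}[label=(G\arabic*)]
\item \emph{If $|f^jx-f^jx'|\leq r$ and $f^jx'-f^jx\in C^s(f^jx)$ for all $j\geq0$, then $x$ and $x'$ lie in one plaque.}

Indeed, let $\Delta_j$ be the distance between the images of $f^jx$ and $f^jx'$ under the chart assigned to $f^jx$. The map induced by $f$ in the charts has smallest singular value at least $c_0m_T^-$, with $c_0>0$ independent of $T$. By domination we may assume $c_0m^-_T\geq4\alpha$, and then $\Delta_{j+1}\geq2\alpha(f^jx)\Delta_j$. On the other hand, $\Delta_j\leq C\prod_{i<j}\alpha(f^ix)$ by Lemma~\ref{lem:cones}(ii). So $\Delta_0=0$.

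\item \emph{The point $x$ is determined by $\Theta(x)$ and the past itinerary $(\cP(f^{-j}x))_{j\geq1}$.}

Indeed, the difference of two nearby points in one plaque lies in $C^s$. If their past itineraries agree, Lemma~\ref{lem:cones}(ii) bounds their distance by $2^{-j}r$ for every $j$.
\end{enumerate}

The next lemma is the main step.

\begin{lemma}\label{lem:joining}
After passing to a subsequence, there is an $\hat f$-invariant probability $\hat\rho$ on $\hat A$, projecting to $\rho$, with $\liminf TI_k\geq\int\psi\,d\hat\rho$. Moreover, there are random points $(x,V)$ and $(x',V')$, each with law $\hat\rho$, such that:
\begin{enumerate}
\item $\Theta(x')=\Theta(x)$ and $V'=\cH_{x,x'}V$ almost surely;
\item the conditional law of $x'$ given $(x,V)$ is $\rho_{\Theta(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Backward propagation.} Fix an $L$-dimensional subspace $V^*\subset\Ann E^s(z_1)$. For $x\in Z_k$ put
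\[V_n=V^*,\qquad V_{t}=V_{t+1}DF_{t+1}(x_{t}).\]
By Lemma~\ref{lem:cones}(iii), $V_t\subset C^*(x_t)$ for all $t$. Furthermore,
\[\log\|\wedge^LDF^n(x)\|\geq\sum_{t=0}^{n-1}\log\vol(V_{t+1},DF_{t+1}(x_t)).\]
Let $\hat\rho$ be a limit of the laws of $(x_{\mathbf t},V_{\mathbf t})$. It is $\hat f$-invariant and projects to $\rho$. A covector whose forward orbit stays in $C^*$ vanishes on $E^s$, by domination. So $\hat\rho$ is supported on $\hat A$. The last inequality gives $\liminf TI_k\geq\int\psi\,d\hat\rho$.

\emph{Resampling the past.} Let $\omega=(\mathbf t,a_{\mathbf t},\dots,a_n)$. Choose $x'\in Z_k$ such that, given $\omega$, the points $x$ and $x'$ are independent and identically distributed. Denote the objects that belong to $x'$ by primes. Pass to a subsequence along which the law of $(x_{\mathbf t},V_{\mathbf t},x'_{\mathbf t},V'_{\mathbf t})$ converges. The limit defines the pair in the lemma, and both of its marginals are $\hat\rho$.

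\emph{Proof of (i).} Before taking the limit, put $d_t=|x_t-x_t'|$ and $e_t=\dist(V_t,V_t')$. For $\mathbf t\leq t\leq n$ both orbits lie in the same cubes, so $d_t\leq r$. At time $n$ we have $x_n'-x_n\in C^s(x_n)$ and $e_n=0$. Backward induction with Lemma~\ref{lem:cones} gives
\[x_t'-x_t\in C^s(x_t),\qquad d_{t+1}\leq\alpha(x_t)d_t,\qquad e_t\leq\kappa(x_t)e_{t+1}+C_1d_t .\]
Since $\kappa\alpha\leq\frac12$, it follows that $e_t\leq2C_1d_t$ for $\mathbf t\leq t\leq n$.

For each fixed $j\geq0$, the pair $(x_{\mathbf t+j},V_{\mathbf t+j})$ differs from $\hat f^j(x_{\mathbf t},V_{\mathbf t})$ by $o(1)$, and $\mathbf t+j\leq n$ with probability tending to one. The conditions just obtained are closed. Hence they hold almost surely along the forward $\hat f$-orbits $(x_j,V_j)$ and $(x_j',V_j')$ of the limit pair. These orbits also have the same itinerary, because $\rho(\partial\cP)=0$. By (G1), $\Theta(x)=\Theta(x')$.

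Put $V_j''=\cH_{x_j',x_j}V_j'$. The points $(x_j,V_j'')$ form an orbit of $\hat f$, and $\dist(V_j,V_j'')\leq(C_0+2C_1)d_j$ by \eqref{eq:hollip}. Lemma~\ref{lem:cones}(iii), applied with equal base points, yields
\[\dist(V_0,V_0'')\leq(C_0+2C_1)\,r\prod_{i<j}\kappa(x_i)\alpha(x_i)\longrightarrow0\qquad(j\to\infty).\]
Thus $V=\cH_{x',x}V'$.

\emph{Proof of (ii).} Fix $m\geq1$. Before taking the limit, put $b=(a'_{\mathbf t-m},\dots,a'_{\mathbf t-1})$, with a fixed dummy symbol at negative times. Let $\cQ$ be a finite partition of the space of pairs (point, subspace) with $\hat\rho$-null boundaries. By conditional independence,
\[H\big(b\mid\cQ(x_{\mathbf t},V_{\mathbf t})\big)\geq H\big(b\mid\cQ(x_{\mathbf t},V_{\mathbf t}),\omega\big)=H(b\mid\omega).\]
Put $u_t=H(a_t\mid a_{t+1},\dots,a_n)$ for $0\leq t\leq n$, and $u_t=0$ for $t<0$. These numbers are uniformly bounded, and their sum is $H(P_k)$. The chain rule gives
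\[H(b\mid\omega)=\frac1n\sum_{t=0}^{n-1}\sum_{i=t-m}^{t-1}u_i\geq\frac{m}{n}H(P_k)-O(m^2/n).\]
By Lemma~\ref{lem:gibbs}(iv), the lower limit of the right-hand side is at least $m\ent_\rho(f)$.

For the limit pair, put $b_m=(\cP(f^{-m}x'),\dots,\cP(f^{-1}x'))$. All boundaries are null, so the joint law of $b$ and $\cQ(x_{\mathbf t},V_{\mathbf t})$ converges to that of $b_m$ and $\cQ(x,V)$. Refining $\cQ$ and using (E1), we obtain
\[H(b_m\mid x,V)\geq m\ent_\rho(f).\]
On the other hand, $x'$ has law $\rho$, and $\Theta(x')$ includes its future itinerary. So (E3) gives
\[H(b_m\mid\Theta(x'))\leq m\ent_\rho(f).\]
By (i), $\Theta(x')$ is a function of $(x,V)$. Hence (E2) shows that $b_m$ has the same conditional law given $(x,V)$ as given $\Theta(x')$. This holds for every $m$, and therefore for the whole past itinerary of $x'$. By (G2) and the Lusin--Souslin theorem \cite{Ke}, $x'$ is a Borel function of that itinerary and $\Theta(x')$. This proves (ii).
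\end{proof}

\begin{lemma}\label{lem:deg}
If $\Lambda_L>\Lambda_{L+1}$ and $\int\psi\,d\hat\rho<TS_L$, then $A$ is $L$-degenerate.
\end{lemma}

\begin{proof}
Let $\chi(x,V)$ be the upper limit of the forward Birkhoff averages of $\psi$. The set $\{\chi<TS_L\}$ has positive $\hat\rho$-measure. Forward and backward averages agree almost everywhere, so
\[\chi(x,V)=\lim_{m\to\infty}\frac1m\log\vol\big(V,Df^m(f^{-m}x)\big)\quad\text{for }\hat\rho\text{-almost every }(x,V).\]
Let $N(x,V)\subset E^{cu}(x)$ be the common kernel of the covectors in $V$. It has dimension $c-L$. If $N(x,V)\cap U_L(x)=\{0\}$, the pairing of $V$ with $U_L(x)$ is nonsingular. The volume above is then at least a positive constant times $|\det Df^m|_{U_L(f^{-m}x)}|$, which grows at rate $TS_L$. Consequently,
\begin{equation}\label{eq:meet}
N(x,V)\cap U_L(x)\neq\{0\}\quad\text{for }\hat\rho\text{-almost every point of }\{\chi<TS_L\}.
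\end{equation}

The two points of Lemma~\ref{lem:joining} have asymptotic forward orbits, so $\chi(x',V')=\chi(x,V)$. Also $N(x',V')=\cH_{x,x'}N(x,V)$. We apply \eqref{eq:meet} to $(x',V')$ and use Lemma~\ref{lem:joining}(ii). For a set of $\theta$ of positive measure, we obtain a subspace $\bar N\subset\R^c$ of dimension $c-L$ with
\[\bar N\cap D\pi(y)U_L(y)\neq\{0\}\quad\text{for }\rho_\theta\text{-almost every }y.\]
This is a Borel condition on $(\theta,\bar N)$. By the Jankov--von Neumann theorem \cite{Ke}, we can choose $\bar N=\bar N(\theta)$ measurably on a Borel set $Y$ of positive measure. Put $Q=\Theta^{-1}(Y)$ and
\[Q_0=\{y\in Q:\bar N(\Theta(y))\cap D\pi(y)U_L(y)\neq\{0\}\}.\]
Then $\rho(Q)>0$ and $\rho(Q\setminus Q_0)=0$.

It remains to pass to whole leaves. Let $\Omega$ consist of the Oseledets regular points $x$ whose forward $f$-orbit avoids $Q\setminus Q_0$, visits $Q$ infinitely often, and satisfies $\dist(f^tx,\partial\cP)>t^{-2}$ for large $t$. Ergodicity, Lemma~\ref{lem:grid} and the Borel--Cantelli lemma give $\rho(\Omega)=1$.

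Fix $x\in\Omega$, and let $t_i\to\infty$ be its visiting times to $Q$. Lift $\bar N(\Theta(f^{t_i}x))$ to $E^{cu}(f^{t_i}x)$, and pull it back to a subspace $N_i\subset E^{cu}(x)$. Let $N$ be a limit point of the $N_i$.

Now let $x'\in\Omega\cap W^{ss}(x)$. The two orbits approach each other exponentially fast, so $\Theta(f^tx')=\Theta(f^tx)$ for all large $t$. Hence $f^{t_i}x'\in Q_0$ for large $i$. By invariance of $\cH$ and $U_L$, this means $\cH_{x,x'}N_i\cap U_L(x')\neq\{0\}$. The condition is closed, so it also holds for $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Take $P_k$ from Lemma~\ref{lem:gibbs}. Fix $m$, split the product $DF^n$ into blocks of length $m$, and average over the $m$ possible positions of the cuts. Submultiplicativity and Lemma~\ref{lem:gibbs}(iii) give
\[\limsup I_k\leq\frac1{mT}\int\log\|\wedge^LDf^m\|\,d\rho .\]
The right-hand side tends to $S_L$ as $m\to\infty$.

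In case (a), we choose $T$ and $r$ so that a cone field around the fast bundle $E'$ is also forward invariant. Propagate an $L$-plane in this cone along the orbits. The argument for \eqref{eq:jac} shows that its mean volume growth per map converges to $\int\log|\det Df|_{E'}|\,d\rho=TS_L$. This growth is a lower bound for $TI_k$.

In case (b), Lemmas~\ref{lem:joining} and~\ref{lem:deg} give $\liminf TI_k\geq\int\psi\,d\hat\rho\geq TS_L$.
\end{proof}

\section{Computation of Lyapunov exponents}

\begin{definition}
A one-step method $\Psi_h$ is \emph{consistent} of order $p>0$ if, on every closed ball $R$,
\[\|\Psi_h-\varphi^h\|_{C^2(R)}\leq C_Rh^{p+1}\quad\text{for all small }h>0.\]
\end{definition}

Every Runge--Kutta method of order $p\geq1$ is consistent in this sense. Indeed, $\Psi_h(x)$ is smooth in $(h,x)$ near $h=0$, and its Taylor polynomial of degree $p$ in $h$ is that of the flow. Applying such a method to the variational equation produces the matrix $D\Psi_h$.

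\subsection{Benettin's algorithm}

Given stepsizes $h_n>0$, put $t_n=h_1+\dots+h_n$ and $\Psi^n=\Psi_{h_n}\circ\dots\circ\Psi_{h_1}$. Starting from a point $x_0=x$ and an invertible matrix $Q_0=[v_1,\dots,v_d]$, the algorithm computes
\[x_n=\Psi_{h_n}(x_{n-1}),\qquad D\Psi_{h_n}(x_{n-1})Q_{n-1}=Q_nR_n,\qquad\mu_i(n)=\frac1{t_n}\sum_{j=1}^n\log(R_j)_{ii}.\]
Here $Q_n$ is orthogonal and $R_n$ is upper triangular with positive diagonal. Since $D\Psi^n(x)Q_0=Q_nR_n\cdots R_1$, we have
\begin{equation}\label{eq:output}
\mu_1(n)+\dots+\mu_L(n)=\frac1{t_n}\log\|(\wedge^LD\Psi^n(x))(v_1\wedge\dots\wedge v_L)\|.
\end{equation}
We first study the corresponding quantity without initial vectors,
\[S_L(n,x)=\frac1{t_n}\log\|\wedge^LD\Psi^n(x)\|.\]

\begin{lemma}\label{lem:blocks}
Let $\Psi$ be consistent of order $p$.
\begin{enumerate}
\item Let $\tau>0$ and let $R$ be a closed ball. If all $h_j\leq h$ with $h$ small and $t_n\leq\tau$, then $\|\Psi^n-\varphi^{t_n}\|_{C^2(R)}\leq C(R,\tau)h^p$.
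\item For every compact subset $K$ of the basin there are $h_0>0$ and a compact subset $K'$ of the basin with the following properties. For stepsizes at most $h_0$, all numerical orbits from $K$ stay in $K'$. On $K'$ we have $\|D\Psi_h^{\pm1}-I\|\leq Ch$ for $h\leq h_0$, where $D\Psi_h^{-1}$ is the inverse matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\Psi_h$ on $2$-jets is a one-step method for the system formed by the differential equation and its first two variational equations. Its local error is $O(h^{p+1})$ on bounded sets. So (i) is the classical global error estimate \cite[Sec.~II.3]{HNW}. Part (ii) follows from (i), asymptotic stability and consistency.
\end{proof}

In particular, $\log\|\wedge^LD\Psi^n(x)\|$ and the logarithm in \eqref{eq:output} change by a bounded amount over time intervals of bounded length.

\subsection{Convergence results}

In this subsection, (A1) and (A2) hold, $\Psi$ is consistent, and $K$ is a compact subset of the basin.

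\begin{theorem}\label{thm:ld}
Let $L$ satisfy condition (a) or (b) of Theorem~\ref{thm:pert}. For every $\eta>0$ there are $h_*,\beta,C>0$ such that
\begin{equation}\label{eq:ld}
\Leb\{x\in K:|S_L(n,x)-S_L|>\eta\}\leq Ce^{-\beta t_n}
\end{equation}
for all $n$ and all sequences of stepsizes bounded by $h_*$. The same bound holds for the set $\{x\in K:S_L(n,x)>S_L+\eta\}$ without any condition on $L$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:ld} fails. For every large $k$ there are then stepsizes at most $1/k$ and a final time $\tau_k$ at which the exceptional set has measure greater than $ke^{-\tau_k/k}$. Since $K$ has finite measure, $\tau_k\to\infty$. Passing to a subsequence, we find subsets $B_k$ of at least half that measure on which the deviation always has the same sign.

Take $T$ from Theorem~\ref{thm:pert} and put $n_k=\lfloor\tau_k/T\rfloor$. Cut the computation at the first grid times not smaller than $T,2T,\dots,n_kT$. Let $F_{k,j}$ be the composition of the steps in the $j$-th block. Each block has length $T+O(1/k)$. By Lemma~\ref{lem:blocks}(i), these maps and the sets $B_k$ form an approximation of $\varphi^T$.

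The steps after the last block cover a time less than $T$. Hence $(n_kT)^{-1}\log\|\wedge^LDF_k^{n_k}\|$ is either at least $S_L+\eta/2$ throughout $B_k$, or at most $S_L-\eta/2$ throughout $B_k$, for large $k$. Both contradict Theorem~\ref{thm:pert}. The first possibility is excluded for every $L$, which proves the last claim.
\end{proof}

\begin{theorem}\label{thm:conv}
Suppose that \eqref{eq:ld} is available for the index $L$, for every $K$ and $\eta$. Let $\sum h_n=\infty$. The following hold for almost every $x\in K$ and almost every tuple of initial vectors.
\begin{enumerate}
\item If all $h_n\leq h_*$, with $h_*=h_*(\eta,K)$ small, then $\limsup_n|\mu_1(n)+\dots+\mu_L(n)-S_L|\leq\eta$.
\item If all $h_n\leq h_0$, with $h_0$ from Lemma~\ref{lem:blocks}, and $h_n\to0$, then $\mu_1(n)+\dots+\mu_L(n)\to S_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n(m)$ be the first index with $t_{n(m)}\geq m$. By Lemma~\ref{lem:blocks}(ii), it suffices to consider these indices. Along them the bounds \eqref{eq:ld} are summable. So in case (i), $\limsup_n|S_L(n,x)-S_L|\leq\eta$ for almost every $x\in K$.

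In case (ii), fix $\eta$ and choose $n_0$ such that $h_n\leq h_*(\eta,K')$ for $n>n_0$. Apply the previous conclusion on $K'$ to the remaining stepsizes. The map $\Psi^{n_0}$ is a local diffeomorphism at every point of $K$, so the exceptional null set pulls back to a null set. The first $n_0$ steps change $S_L(n,x)$ by $O(1/t_n)$. Letting $\eta\to0$ along a sequence gives $S_L(n,x)\to S_L$ for almost every $x\in K$.

In both cases we finish with \eqref{eq:output}, Lemma~\ref{lem:frames} for $M_m=D\Psi^{n(m)}(x)$, and Fubini's theorem.
\end{proof}

Theorems~\ref{thm:ld} and~\ref{thm:conv} prove the general theorem of the introduction. They also determine the individual center-unstable exponents, including multiple ones.

\begin{corollary}
Assume \textup{(A1)--(A3)}. Suppose that every $L<c$ with $\Lambda_L>\Lambda_{L+1}$ is either a dominated index or an index at which $A$ is not degenerate. Then $\mu_i(n)$ approximates $\Lambda_i$ in both senses of Theorem~\ref{thm:conv}, for $i=1,\dots,c$.
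\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ld}, \eqref{eq:ld} holds at $L=c$ and at every $L<c$ with $\Lambda_L>\Lambda_{L+1}$. It is trivial at $L=0$. Between two consecutive such indices, $L\mapsto S_L$ is affine and $L\mapsto S_L(n,x)$ is concave. This gives the lower half of \eqref{eq:ld} at the intermediate indices. The upper half holds for every $L$. Apply Theorem~\ref{thm:conv} and take differences.
\end{proof}

Finally, we obtain the main theorem.

\begin{corollary}
Let $A$ be a Lorenz attractor, for instance that of \eqref{eq:lorenz}. For every consistent method, \eqref{eq:ld} holds for $L=1,2,3$. If $\sum h_n=\infty$, then for almost every $x\in K$ and almost every tuple of initial vectors:
\begin{enumerate}
\item $\limsup_n|\mu_i(n)-\Lambda_i|\leq\eta$ for $i=1,2,3$, provided all $h_n\leq h_*(\eta,K)$;
\item $\mu_i(n)\to\Lambda_i$ for $i=1,2,3$, provided all $h_n\leq h_0$ and $h_n\to0$.
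\end{enumerate}
\end{corollary}

\begin{proof}
Assumptions (A1)--(A3) hold by Theorem~\ref{thm:facts} and the paragraph following it. The indices $2$ and $3$ are dominated. The index $1$ satisfies condition (b) by Proposition~\ref{prop:nondeg}. Apply Theorems~\ref{thm:ld} and~\ref{thm:conv} with $\eta/2$ and take differences.
\end{proof}

\end{document}
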